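\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{\mathcal{H}}{}^1_g}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\Bor}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}

\title{Tautological Classes, Hyperelliptic Loci, and Volterra Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integral of an arbitrary monomial in the classes $\psi$, $\kappa_a$ and $\lambda_i$ over the locus $\Hb$ of hyperelliptic Weierstrass points is evaluated by one residue formula, valid in every genus. The formulae of Bene and of Bertin and Romagny for a single $\kappa$ class are among its linear terms. After normalization, each family of these integrals is a polynomial in $g$. We determine its degree and leading coefficient and prove that it is non-negative in the binomial basis. The top powers of $\lambda_1$ are shown to be generated by a Painlev\'e III transcendent.

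The calculation takes place on the moduli space of rational curves. After a Borel transform, the Hodge classes act there through Volterra operators, and the problem reduces to one linear integral equation. The polynomiality statements come from an enumeration of chains of rational curves.
\end{abstract}

\section{Introduction}

Integrals of tautological classes over the hyperelliptic locus arise in the study of the tautological ring, in orbifold Gromov--Witten theory, and in the intersection theory of moduli of abelian varieties. Let $\Hb\subset\Mb_{g,1}$ be the closure of the locus of hyperelliptic curves marked at a Weierstrass point. It has dimension $2g-1$, and for $g=1$ it is all of $\Mb_{1,1}$. We integrate over it in the orbifold sense.

By intersecting $\Hb$ with a Witten cycle in the fatgraph model of the moduli space, Bene \cite{Be} proved that
\begin{equation}\label{eq:bene}
\int_{\Hb}\kappa_1\psi^{2g-2}=\frac{(2g-1)^2}{2^{2g}(2g+1)!}.
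\end{equation}
Bertin and Romagny \cite{BR} extended this from $\kappa_1$ to any single class $\kappa_a$. For the Chern classes $\lambda_i$ of the Hodge bundle $\E$, closed formulae are known for one factor and for certain products of two. General products have been accessible through recursions. Our aim is a formula which treats all products of $\kappa$ and $\lambda$ classes at once.

\subsection{Results and Methods}

Let $t_a$ ($a\geq1$) and $s_k$ ($k\geq 1$ odd) be formal variables, and put
\[
\Omega=\exp\Big(\sum_a t_a\kappa_a+\sum_k s_k\,\ch_k(\E)\Big).
\]
The Chern characters of $\E$ vanish in positive even degree \cite{Mu}, so the coefficients of $\Omega$ span all polynomials in the $\kappa$ and $\lambda$ classes. With $B_{k+1}$ the Bernoulli numbers, set
\[
T(z)=\exp\Big(-\sum_a t_az^a\Big),\qquad
\rho(z)=\exp\Big(\sum_k s_k\,(2-2^{-k})\frac{B_{k+1}}{(k+1)!}\,z^k\Big).
\]
Write $\Bor(\sum c_jz^j)=\sum c_jx^j/j!$ for the Borel transform, and let
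\[
\alpha(x)=\Bor\big(zT(z)^2\big),\qquad \beta(x)=\Bor\big(T(z/2)\big).
\]
Let $V_u$ be the Volterra operator $(V_uh)(x)=\int_u^xh$, and let $R_u=\rho(V_u)$. In the ring $\Q[x,u,v][[s,t]]$ define
\begin{equation}\label{eq:tilde}
\tilde\alpha=2(R_u+R_v)^{-1}\alpha,\qquad \tilde\beta=2(R_u+R_v)^{-1}R_v\,\beta .
\end{equation}
The inverse is a geometric series, because $R_u+R_v\equiv2$ modulo the $s_k$. Finally, let
\[
X(u,v)=\frac{\tilde\alpha}{\tilde\beta}\bigg|_{x=u},\qquad Y(u,v)=X(v,u),\qquad
\Phi_m=\int_0^ux^m\big(X\tilde\beta-\tilde\alpha\big)\,dx .
\]
Our main result is the following.

\begin{thmA}
For all $g\geq1$ and $m\geq0$,
\begin{equation}\label{eq:main}
\int_{\Hb}\psi^m\,\Omega=\frac{1}{2^{m+1}m!}\sum_{j=0}^{2g+1}(-1)^j\Res\frac{\Phi_m\;dX\wedge dY}{X^{2g+2-j}\,Y^{j+1}} .
\end{equation}
Here the form is expanded in powers of $s$ and $t$, and $\Res$ takes the coefficient of $du\wedge dv/uv$.
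\end{thmA}

The series $X,Y,\Phi_m$ do not depend on $g$, and each of their coefficients in $s,t$ is a polynomial obtained by finitely many integrations of polynomials. Without Hodge classes the formula collapses.

\begin{cor}
For all $g\geq1$ and $m\geq0$,
\begin{equation}\label{eq:kappa}
\int_{\Hb}\psi^m\exp\Big(\sum_a t_a\kappa_a\Big)=\frac{[x^{2g-1-m}]\;\beta^{2g+1}(x/\alpha)^{2g}}{2^{m+1}\,m!\;2g(2g+1)} .
\end{equation}
\end{cor}

Equation \eqref{eq:bene} is the coefficient of $t_1$. Its shape, a polynomial in $g$ divided by $2^{2g}(2g+1)!$, persists for every monomial. Let
\[
\mu=\kappa_{a_1}\cdots\kappa_{a_p}\lambda_{i_1}\cdots\lambda_{i_q}
\]
have positive indices and degree $d\geq1$. For $g\geq1$ define $P_\mu(g)$ by
\[
\int_{\Hb}\mu\,\psi^{2g-1-d}=\frac{P_\mu(g)}{2^{2g}(2g+1)!},
\]
with $P_\mu(g)=0$ if $d>2g-1$.

\begin{thmB}
The function $P_\mu$ is a polynomial in $g$ of degree exactly
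\[
D=\sum_{j=1}^p(a_j+1)+2\sum_{j=1}^q i_j,
\]
with leading coefficient
\[
\prod_{j=1}^p\frac{2^{a_j+1}\,(2^{a_j+1}-a_j-1)}{(a_j+1)!}\;\prod_{j=1}^q\frac1{i_j!}.
\]
Its coefficients in the basis $\binom{g-1}{k}$ are non-negative. If $p=0$, so are its coefficients in the basis $\binom gk$.
\end{thmB}

At the other extreme, where no $\psi$ class occurs, we meet the radial sine-Gordon equation, a form of Painlev\'e III.

\begin{thmC}
Let $\chi(r)$ be the even power series with $\chi''+\chi'/r+\sin\chi=0$ and $\chi(0)=\pi/2$. Then
\[
\cot\chi=\sum_{g\geq1}\frac{2g(2g+1)}{(2g-1)!}\,(-2r\chi')^{2g-1}\int_{\Hb}\lambda_1^{2g-1}.
\]
\end{thmC}

To prove Theorem A we pull the integral back to $\Mb_{0,2g+2}$ and encode it in a pair of Laurent series in a variable $z$. The Hodge classes multiply these series by explicit power series. Such a product normally has to be disentangled by a Birkhoff factorization. The key point is that, after the Borel transform, multiplication by $z$ becomes $V_u$ on one sheet of the double cover and $V_v$ on the other. What remains is a linear equation, and \eqref{eq:tilde} solves it. Theorems B and C are proved separately, by restriction to boundary strata.

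\subsection{Comments}

Besides \cite{Be,BR}, the closest earlier work concerns Hodge classes alone. Products of two were evaluated in special cases by Faber and Pandharipande \cite{FP}, Cavalieri \cite{Ca} and Wise \cite{Wi}. Linear Hodge integrals were expressed through Hurwitz numbers in \cite{JPT}. Afandi \cite{Af1} showed that $P_{\lambda_i}(g)$ is the $i$th elementary symmetric function of $1,3,\dots,2g-1$; see also \cite{Le}. The mirror theorem of \cite{CCIT} determines arbitrary products up to a Birkhoff factorization, which Afandi \cite{Af2} notes had not been made explicit for three or more factors. Recently Len, Molcho and Nabijou \cite{LMN} gave an algorithm for Hodge integrals on spaces of admissible covers, tabulated the hyperelliptic case, and noted the lack of a general closed form. Thus any one of our integrals could already be computed. What Theorem A adds is a formula for all of them.

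For $p=0$, Afandi \cite{Af2} proved that $P_\mu$ is a polynomial of degree at most $d^2+1$. Theorem B replaces this bound by the exact value $2d$ and admits $\kappa$ classes. As we recall them, the conjectures of \cite[\S6]{Af2} include this value and the non-negativity in the basis $\binom gk$. We do not address his log-concavity conjecture.

Several of our tools are borrowed. Lemma \ref{lem:pull} is the reduction used in \cite{BR}; combined with \cite{KMZ}, it would also give the Corollary. Proposition \ref{prop:twist} is a genus zero case of the quantum Riemann--Roch theorem of Coates--Givental and Tseng \cite{CG,Ts}, and Lemma \ref{lem:chain} is a case of the boundary expansions of Gillespie, Griffin and Levinson \cite{GGL}. We include short proofs to fix conventions. Trading a factorization problem for a linear integral equation is the idea of Gelfand and Levitan in inverse spectral theory. The recursion behind Theorem C is an analogue of Zograf's recursion for Weil--Petersson volumes \cite{Zo}, and we believe a version of it appears in \cite[\S10]{BR}. We claim only its solution.

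\section{The Moduli Space of Rational Curves}

Cohomology is taken with rational coefficients, and $\kappa_a$ is the pushforward of $\psi_{n+1}^{a+1}$ under the map forgetting the last point.

\subsection{Tautological Classes}

We use the following standard facts about $\Mb_{0,n}$. The integral of $\prod\psi_i^{m_i}$ is the multinomial coefficient $\binom{n-3}{m_1,\dots,m_n}$. The class $\psi_i$ is the sum of the boundary divisors which separate $i$ from two other fixed markings. On a boundary stratum, $\kappa_a$ restricts to the sum of the classes $\kappa_a$ of the factors. Lastly, if $\pi_l$ forgets $l$ additional points, then by \cite{KMZ}
\begin{equation}\label{eq:kmz}
\exp\Big(2\sum_at_a\kappa_a\Big)=\sum_{l\geq0}\frac1{l!}\,\pi_{l*}\prod_{j=n+1}^{n+l}\psi_j\big(1-T(\psi_j)^2\big).
\end{equation}
In the presence of this product one may replace $\pi_l^*\psi_i$ by $\psi_i$ for $i\leq n$. Indeed, their difference is supported on divisors where $i$ and some $k$ new points lie on a tail. That tail has $k-1$ moduli, while the product has degree at least $k$ on it.

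\subsection{Chains}

Label the markings of $\Mb_{0,N+2}$ by $0,1,\dots,N,\infty$. Let $\Pa=(S_0,\dots,S_m)$ be a set partition of $\{1,\dots,N\}$, with blocks ordered by their least elements. Denote by
\[
Z_\Pa\cong\prod_{j=0}^m\Mb_{0,|S_j|+2}
\]
the closed stratum of chains whose $j$th component carries $S_j$, with $0$ on the first component and $\infty$ on the last.

\begin{lemma}\label{lem:chain}
We have $\psi_\infty^m=\sum[Z_\Pa]$, summed over the partitions with $m+1$ blocks.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. On the last factor of $Z_\Pa$, write $\psi_\infty$ as the sum of the divisors separating $\infty$ from $\min S_m$ and the incoming node (the point $0$, if $m=0$). These divisors correspond to the splittings of $S_m$ into two non-empty blocks, the first containing $\min S_m$. Every partition with $m+2$ blocks arises exactly once, from the partition obtained by merging its last two blocks.
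\end{proof}

\subsection{Integration and Volterra Operators}

Only finitely many of the variables $s_k,t_a$ matter for a given $g$, so we keep finitely many. Let $\Lambda=\Q[[\xi,s,t]]$, with maximal ideal $\mm$. We write $\Lambda\{x\}$ and $\Lambda\{z,z^{-1}\}$ for the rings of series which are polynomials, respectively Laurent polynomials, modulo each power of $\mm$. For $u\in\mm$ and $h\in\Lambda\{x\}$, put
\[
L_u(h)=\sum_{j\geq0}h^{(j)}(0)\,z^j+\sum_{m\geq0}(-z)^{-m-1}\int_0^u\frac{x^m}{m!}\,h(x)\,dx .
\]
The part of $L_u(h)$ with non-negative exponents has Borel transform $h$.

\begin{lemma}\label{lem:volterra}
For every $r\in\Lambda\{z\}$ we have $r(z)L_u(h)=L_u\big(r(V_u)h\big)$.
\end{lemma}

\begin{proof}
It suffices to take $r=z$. The positive powers of $z$ agree because $(V_uh)'=h$, and both constant terms equal $-\int_0^uh$. The negative powers agree by integration by parts, since $V_uh$ vanishes at $u$.
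\end{proof}

For $y\in\mm\{z\}$ define
\[
\J^{\rm pt}(y)=-z+y(z)+\sum_{m\geq0}(-z)^{-m-1}\sum_{n\geq2}\frac1{n!}\int_{\Mb_{0,n+1}}\psi_{n+1}^m\prod_{i=1}^ny(\psi_i).
\]

\begin{lemma}\label{lem:point}
Suppose that $u\in\mm$, that $h\equiv-x$ modulo $\mm$, and that $h(u)=0$. Then $L_u(h)=\J^{\rm pt}(y)$, where $\Bor y=h+x$.
\end{lemma}

\begin{proof}
Write $\hat y=h+x$. By the multinomial formula, the coefficient of $(-z)^{-m-1}$ in $\J^{\rm pt}(y)$ is
\begin{equation}\label{eq:ptcoef}
\sum_{n\geq2}\frac1{n(n-1)}\,[x^{n-2}]\,\frac{x^m}{m!}\,\hat y^{\,n}.
\end{equation}
Let $w(\sigma)$ solve $w=\sigma\hat y(w)$. Then $w(1)=u$, as $h$ has only one root in $\mm$. Put
\[
G(\sigma)=\int_0^{w}\frac{x^m}{m!}(\sigma\hat y-x)\,dx .
\]
The integrand vanishes at $x=w$, so $G(0)=G'(0)=0$ and $G''=w^m\hat y(w)w'/m!$. Lagrange inversion states that
\begin{equation}\label{eq:lagrange}
[\sigma^{n-2}]\,\theta(w)w'=[x^{n-2}]\,\theta\,\hat y^{\,n-1}
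\end{equation}
for any series $\theta$. Hence $G(1)$ equals \eqref{eq:ptcoef}.
\end{proof}

\section{The Hyperelliptic Locus}

\subsection{Double Covers}

Let $\eps_1,\dots,\eps_n\in\{0,1\}$ have even sum. Consider the stack of admissible double covers of stable $n$-pointed rational curves, branched at the markings with $\eps_i=1$ \cite{ACV}. Its coarse space is $\Mb_{0,n}$, so we may regard the characteristic classes of the Hodge bundle $\E$ of the cover as classes on $\Mb_{0,n}$. The symbols $\psi_i$ and $\kappa_a$ on $\Mb_{0,n}$ keep their genus zero meaning.

The classes $\ch_k(\E)$, $k\geq1$, pull back under the maps forgetting unbranched points. Consider the boundary divisor $\iota_{I,J}$ of a splitting $I\sqcup J$ of the markings. Its node is branched exactly when the parity $\eps_I$ of $\sum_{i\in I}\eps_i$ is $1$. On this divisor $\ch_k(\E)$ is the sum of the corresponding classes of the two factors. For odd $k$, put
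\[
\gamma_k^0=\frac{2B_{k+1}}{(k+1)!},\qquad\gamma_k^1=\frac{2^{-k}B_{k+1}}{(k+1)!}.
\]
Mumford's formula \cite{Mu}, applied to the covering curve, reads
\begin{equation}\label{eq:grr}
\ch_k(\E)=\gamma_k^0\kappa_k-\sum_i\gamma_k^{\eps_i}\psi_i^k+\frac12\sum_{(I,J)}\gamma_k^{\eps_I}\,\iota_{I,J*}\sum_{i+j=k-1}(-1)^i\psi_\bullet^i\psi_\circ^j ;
\end{equation}
see \cite[\S4]{FP} and \cite{Ch}. The sum is over ordered splittings, and $\bullet,\circ$ are the branches of the node. The factor $2$ in $\gamma^0_k$ counts sheets. The factor $2^{-k}$ in $\gamma^1_k$ appears because cotangent classes at branched points, and divisors of branched nodes, are halved on the cover.

\subsection{Reduction to Genus Zero}

Let $\Ab_g$ be the stack above with $n=2g+2$ and all points branched. Let $w_1,\dots,w_n$ be the ramification points of a cover $C$. Taking the stable model of $(C,w_1)$ defines a map $\phi:\Ab_g\to\Hb$ of degree $(2g+1)!$. Since $\Ab_g\to\Mb_{0,n}$ has degree $1/2$,
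\begin{equation}\label{eq:degree}
\int_{\Hb}\omega=\frac1{2(2g+1)!}\int_{\Mb_{0,2g+2}}\phi^*\omega .
\end{equation}

\begin{lemma}\label{lem:pull}
The map $\phi$ preserves the Hodge bundle, and
\[
\phi^*\psi=\frac{\psi_1}2,\qquad\phi^*\kappa_a=2\kappa_a-\sum_{i=2}^{n}\Big(\frac{\psi_i}2\Big)^a .
\]
\end{lemma}

\begin{proof}
The unstable components of $(C,w_1)$ are the rational bridges lying over tails that carry exactly two markings, both different from the first. Contracting them changes neither $\E$ nor the cotangent line at $w_1$, whose square is the cotangent line of the base. Moreover $\omega_C(w_1)$ is the pullback of the corresponding sheaf on the stable model.

On the universal cover, $K=c_1(\omega_C(w_1+\dots+w_n))$ is pulled back from the base curve. The sections $w_i$ are disjoint and $K\cdot w_i=0$. Therefore
\[
c_1(\omega_C(w_1))^{a+1}=K^{a+1}+\sum_{i\geq2}(-w_i)^{a+1}.
\]
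The first term pushes forward to $2\kappa_a$. The normal bundle of $w_i$ has class $-\psi_i/2$, so the $i$th term of the sum pushes forward to $-(\psi_i/2)^a$.
\end{proof}

\subsection{Generating Series}

For a pair $y=(y^0,y^1)$ of series $y^\eps=\sum_j y^\eps_jz^j$, let
\[
F(y)=\sum_{n\geq3}\frac1{n!}\sum_{\eps_1+\dots+\eps_n\ \mathrm{even}}\ \int_{\Mb_{0,n}}\exp\Big(\sum_ks_k\,\ch_k(\E)\Big)\prod_{i=1}^ny^{\eps_i}(\psi_i),
\]
and write $F_{\eps,m}=\partial F/\partial y^\eps_m$. For $y^0,y^1\in\mm\{z\}$ define $\J_s(y)=(f^0,f^1)$ by
\[
f^\eps=\sum_{l\in\mathbb Z}f^\eps_lz^l=-\delta_{\eps,0}\,z+y^\eps(z)+\sum_{m\geq0}(-z)^{-m-1}F_{\eps,m}(y).
\]
When $s=0$, the parity condition gives
\begin{equation}\label{eq:sheets}
f^0\pm f^1=\J^{\rm pt}(y^0\pm y^1).
\end{equation}
Put $\Delta_\eps(z)=\exp(\sum_ks_k\gamma_k^\eps z^k)$, and note that $\Delta_0/\Delta_1=\rho$.

\begin{prop}\label{prop:twist}
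If $(f^0,f^1)$ is a value of $\J_0$, then $(\Delta_0f^0,\Delta_1f^1)$ is a value of $\J_s$.
\end{prop}

\begin{proof}
Differentiating $F$ in $s_k$ inserts $\ch_k(\E)$. In \eqref{eq:grr}, the class $\kappa_k$ may be replaced by an additional unbranched point carrying $\psi^{k+1}$. With $f=\J_s(y)$, this gives
\[
\frac{\partial F}{\partial s_k}=\sum_\eps\gamma_k^\eps\Big(-\sum_{j\geq0}f_j^\eps F_{\eps,j+k}+\frac12\sum_{i+j=k-1}(-1)^iF_{\eps,i}F_{\eps,j}\Big),
\]
where the $\kappa$ term is supplied by the summand $-z$ of $f^0$. Differentiate in $y^\nu_m$, and use $f^\eps_{-i-1}=(-1)^{i+1}F_{\eps,i}$ together with the fact that $k$ is odd. The result is
\begin{equation}\label{eq:transport}
\frac{\partial f^\nu_{-m-1}}{\partial s_k}+\sum_{\eps}\sum_{j\geq0}\gamma_k^\eps f^\eps_{j-k}\frac{\partial f^\nu_{-m-1}}{\partial y_j^\eps}=\gamma_k^\nu f^\nu_{-m-1-k}.
\end{equation}

Now take $f=\J_{\sigma s}(y(\sigma))$, where $y(0)$ is the given argument of $\J_0$ and
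\[
\frac{dy_j^\eps}{d\sigma}=\sum_ks_k\gamma_k^\eps f^\eps_{j-k}.
\]
The right side has a factor in $\mm$. Successive approximation therefore gives a solution which is polynomial in $\sigma$ modulo each power of $\mm$. We claim that $df^\eps/d\sigma=(\log\Delta_\eps)f^\eps$. For the non-negative powers of $z$ this is the definition of $y(\sigma)$, and for the negative powers it is \eqref{eq:transport}. Setting $\sigma=1$ proves the proposition.
\end{proof}

\section{Calculations}

Modulo $s$ and $t$ we have $\tilde\alpha\equiv x$ and $\tilde\beta\equiv1$, so $X\equiv u$ and $Y\equiv v$. Thus $(u,v)\mapsto(X,Y)$ is an invertible change of variables in $\Q[u,v][[s,t]]$. In particular there are unique $u(\xi),v(\xi)\in\Q[\xi][[s,t]]$ with
\[
X(u,v)=\xi,\qquad Y(u,v)=-\xi .
\]
We first prove Theorem A in the following form, which is also the more convenient one for examples.

\begin{prop}\label{prop:main}
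Substitute $u=u(\xi)$ and $v=v(\xi)$, and let $h_+=\xi\tilde\beta-\tilde\alpha$. For $g\geq1$ and $m\geq0$,
\begin{equation}\label{eq:implicit}
\int_{\Hb}\psi^m\,\Omega=\frac1{2^{m+1}m!}\,[\xi^{2g+1}]\int_0^ux^mh_+(x)\,dx .
\end{equation}
\end{prop}

\subsection{The Residue Formula}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take
\begin{equation}\label{eq:y}
y^0=z-zT(z)^2,\qquad y^1=\xi\,T(z/2).
\end{equation}
By \eqref{eq:kmz}, the coefficient of $\xi^{2g+1}$ in $F_{1,m}(y)$ is
\[
\frac1{(2g+1)!}\int_{\Mb_{0,2g+2}}\psi_1^m\exp\Big(2\sum_at_a\kappa_a+\sum_ks_k\,\ch_k(\E)\Big)\prod_{i\geq2}T(\psi_i/2).
\]
By \eqref{eq:degree} and Lemma \ref{lem:pull}, this says that
\begin{equation}\label{eq:F1m}
[\xi^{2g+1}]\,F_{1,m}(y)=2^{m+1}\int_{\Hb}\psi^m\,\Omega .
\end{equation}
We shall compute $F_{1,m}(y)$ by constructing $\J_s(y)$.

Let $h_-=h_+-2\xi\beta$. By uniqueness, the substitution $\xi\mapsto-\xi$ exchanges $u$ and $v$. By \eqref{eq:tilde}, this exchange fixes $\tilde\alpha$ and sends $\tilde\beta$ to $2\beta-\tilde\beta$. Hence $\xi\mapsto-\xi$ also exchanges $h_+$ and $h_-$. The equation $X=\xi$ means that $h_+(u)=0$, and consequently $h_-(v)=0$. Furthermore, \eqref{eq:tilde} gives
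\begin{equation}\label{eq:linear}
R_uh_++R_vh_-=(R_u+R_v)h_+-2\xi R_v\beta=-2\alpha .
\end{equation}

Put $f_+=\Delta_1^{-1}L_u(h_+)$ and $f_-=\Delta_1^{-1}L_v(h_-)$. By Lemma \ref{lem:volterra}, $f_+=L_u(h)$ with $h=\Delta_1(V_u)^{-1}h_+$. The difference $h-h_+$ lies in the image of $V_u$, so $h(u)=0$. Also $h\equiv-x$ modulo $\mm$. Lemma \ref{lem:point} shows that $f_+$ is a value of $\J^{\rm pt}$, and the same holds for $f_-$. By \eqref{eq:sheets}, the pair $\frac12(f_++f_-,\,f_+-f_-)$ is a value of $\J_0$. Proposition \ref{prop:twist} and Lemma \ref{lem:volterra} now show that
\[
f^0=\tfrac12\big(L_u(R_uh_+)+L_v(R_vh_-)\big),\qquad
f^1=\tfrac12\big(L_u(h_+)-L_v(h_-)\big)
\]
form a value of $\J_s$.

By \eqref{eq:linear} and the definition of $h_-$, the non-negative parts of $f^0$ and $f^1$ have Borel transforms $-\alpha$ and $\xi\beta$. These parts are therefore $-zT(z)^2$ and $\xi T(z/2)$. So $(f^0,f^1)=\J_s(y)$ for the argument \eqref{eq:y}, and the negative part of $f^1$ yields
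\[
F_{1,m}(y)=\frac1{2\,m!}\Big(\int_0^ux^mh_+\,dx-\int_0^vx^mh_-\,dx\Big).
\]
The two integrals are exchanged by $\xi\mapsto-\xi$. Thus $F_{1,m}(y)$ is the odd part of $\frac1{m!}\int_0^ux^mh_+\,dx$, and \eqref{eq:F1m} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem A]
Expand $\Phi_m=\sum c_{ij}X^iY^j$ with $c_{ij}\in\Q[[s,t]]$. The integral on the right of \eqref{eq:implicit} is the value of $\Phi_m$ at $X=\xi$, $Y=-\xi$. Its coefficient of $\xi^{2g+1}$ is $\sum_{i+j=2g+1}(-1)^jc_{ij}$.

Over $\Q[u^{\pm1},v^{\pm1}][[s,t]]$, exact two-forms have residue zero. The form $X^iY^j\,dX\wedge dY$ is exact unless $i=j=-1$. In that case it differs from $du\wedge dv/uv$ by an exact form, since $dX/X=du/u+d\log(X/u)$ and likewise for $Y$. Hence $c_{ij}=\Res\,\Phi_mX^{-i-1}Y^{-j-1}\,dX\wedge dY$, which proves \eqref{eq:main}.
\end{proof}

\subsection{Products of $\kappa$ Classes and Examples}

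\begin{proof}[Proof of the Corollary]
For $s=0$ we have $h_+=\xi\beta-\alpha$, and $u$ solves $u=\xi\cdot(x\beta/\alpha)|_{x=u}$. The second derivative of $\int_0^ux^mh_+\,dx$ with respect to $\xi$ is $u^m\beta(u)u'$. By \eqref{eq:lagrange}, its coefficient of $\xi^{2g-1}$ is $[x^{2g-1}]\,x^m\beta\,(x\beta/\alpha)^{2g}$. Dividing by $2g(2g+1)$ and using \eqref{eq:implicit} gives \eqref{eq:kappa}.
\end{proof}

The coefficient of $t_a$ in \eqref{eq:kappa} is
\[
P_{\kappa_a}(g)=2^{a+1}\binom{2g}{a+1}-(2g+1)\binom{2g-1}{a}.
\]
This is the case treated in \cite{BR}, and for $a=1$ it equals $(2g-1)^2$, as in \eqref{eq:bene}. The coefficient of $t_1^2$ gives
\[
P_{\kappa_1^2}(g)=\tfrac13(g-1)(2g-1)(24g^2-14g+3).
\]

For a mixed example, keep only $t=t_1$ and $\delta=s_1/8$, and work modulo $t^2$ and $\delta^2$. Then $R_u=1+\delta V_u$, $\alpha=x-tx^2$ and $\beta=1-tx/2$. At $\delta=0$ the endpoints are $\pm\xi+t\xi^2/2$, and we find
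\[
h_+=\xi\beta-\alpha+\delta\Big(\frac{\xi^2+x^2}2-\frac{tx^3}3\Big).
\]
The variation of $u$ with $\delta$ does not affect $\int_0^ux^mh_+\,dx$ to first order, because $h_+(u)=0$. The coefficient of $\delta t$ in this integral is thus $\big(\frac12-\frac1{3(m+4)}\big)\xi^{m+4}$. Taking $m=2g-3$, we obtain
\[
P_{\kappa_1\lambda_1}(g)=\tfrac13\,g(g-1)(2g-1)(6g+1).
\]

\subsection{Enumeration of Chains}

We need one positivity statement.

\begin{lemma}\label{lem:positive}
The monomial $\mu$ has non-negative degree on every $d$-dimensional subvariety $Z\subset\Mb_{g,1}$.
\end{lemma}

\begin{proof}
Passing to a finite cover, we may assume that $Z$ is a projective variety carrying a family of stable pointed curves. On the $p$-fold fiber product of the family, the degree in question is $\int\prod_jK_j^{a_j+1}\cdot\lambda_{i_1}\cdots\lambda_{i_q}$, where $K_j$ is the log canonical class of the $j$th factor. Each $K_j$ is nef, being a pullback of $\psi_2$ from $\Mb_{g,2}$. Their product is therefore a limit of effective rational cycles. The bundle $\E$ is nef \cite{Fu}. A monomial in its Chern classes is a non-negative combination of Schur polynomials, and these have non-negative degree on effective cycles \cite[\S8.3]{La}.
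\end{proof}

\begin{proof}[Proof of Theorem B]
Relabel the branch points as $0,1,\dots,2g,\infty$, with $\infty$ the distinguished one. By \eqref{eq:degree} and Lemmas \ref{lem:chain} and \ref{lem:pull},
\begin{equation}\label{eq:weights}
P_\mu(g)=\sum_\Pa W(\Pa),\qquad W(\Pa)=2^d\int_{Z_\Pa}\phi^*\mu .
\end{equation}
The sum is over the partitions of $\{1,\dots,2g\}$ with $\sum_j(|S_j|-1)=d$, and it is empty when $d>2g-1$. By Lemma \ref{lem:positive}, every weight $W(\Pa)$ is non-negative.

On $Z_\Pa$ the class $\phi^*\kappa_a$ is a sum over the factors, and $c(\E)$ is a product over the factors. So $W(\Pa)$ is a sum over the ways of assigning each $\kappa_{a_j}$ to one block and splitting each $\lambda_{i_j}$ among the blocks. Call a block \emph{large} if it is not a singleton. The factor of a singleton is a point. The factor of a large block $S_j$, together with its classes, depends only on:
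\begin{itemize}
\item the size $|S_j|$;
\item the parity of $n_j=|S_0|+\dots+|S_{j-1}|$, since its incoming special point is branched exactly when $n_j$ is even;
\item if $p>0$, whether $j=0$, since $\phi^*\kappa_a$ involves $\psi_0$.
\end{itemize}

Group the labels into the pairs $\{2l-1,2l\}$. Call a pair \emph{idle} if $l\geq2$ and both of its elements are singleton blocks. These two singletons are adjacent in the chain, and neither is the first block. Deleting an idle pair and relabeling in order therefore preserves the three data above, and hence the weight. A partition is determined by the positions of its idle pairs and the partition left when they are all deleted. It follows that
\[
P_\mu(g)=\sum_{k\geq0}c_k\binom{g-1}k,
\]
where $c_k\geq0$ is the total weight of the partitions of $\{1,\dots,2k+2\}$ in \eqref{eq:weights} having no idle pair. If $p=0$ we may also allow $l=1$, and the same argument gives a non-negative expansion in the $\binom gk$.

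Let $e=\sum i_j$, so that $D=d+p+e$. In a non-zero term, every large block receives a class of positive degree. There are thus at most $p+e$ large blocks, and together they have at most $d+p+e=D$ elements. In a partition counted by $c_k$, each of the last $k$ pairs contains one of these elements. Hence $c_k=0$ for $k>D$.

For $k=D$ all of these bounds are equalities. The first pair consists of singletons, and each other pair meets the large blocks in exactly one element. Each large block receives either one class $\kappa_a$ and has size $a+1$, or one class $\lambda_1$ and has size $2$. A block of the first kind contributes
\[
\int_{\Mb_{0,a+3}}\Big(2\kappa_a-\sum_{i\in S_j}(\psi_i/2)^a\Big)=2-\frac{a+1}{2^a}.
\]
A block of the second kind contributes $1/2$ if $n_j$ is even, by \eqref{eq:grr} with four branch points. It contributes $0$ if $n_j$ is odd, since the cover is then rational.

The $D$ pairs can be distributed among the blocks, with the factors of $\mu$ assigned, in
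\[
\frac{D!}{\prod_j(a_j+1)!\;\prod_j 2^{i_j}\,i_j!}
\]
ways. There are then $2^D$ choices of one element from each pair. Changing the choice in the pair containing $\min S_j$ reverses the parity of $n_j$ and preserves that parity for every other large block. So exactly $2^{D-e}$ choices make $n_j$ even for all $e$ blocks of the second kind. Altogether,
\[
\frac{c_D}{D!}=2^d\cdot2^{D-e}\cdot2^{-e}\prod_j\frac{2-(a_j+1)2^{-a_j}}{(a_j+1)!}\prod_j\frac1{2^{i_j}\,i_j!}.
\]
This is the stated leading coefficient, and it is positive.
\end{proof}

Afandi \cite{Af2} also considers the integrals of $\lambda_{i_1}\cdots\lambda_{i_q}\psi_\infty^{2g-d}$ over $\Mb_{0,2g+3}$, with $\infty$ unbranched. The proof above applies to partitions of $\{1,\dots,2g+1\}$, with the last label left unpaired. It shows that these polynomials also have degree exactly $2d$ and are non-negative in the basis $\binom gk$.

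\subsection{Powers of $\lambda_1$}

\begin{proof}[Proof of Theorem C]
Let $N_g=\int_{\Mb_{0,2g+2}}e^{\lambda_1}$, so that $N_1=1/2$. By \eqref{eq:degree}, the coefficient in the theorem is
\[
b_g=\frac{2g(2g+1)}{(2g-1)!}\int_{\Hb}\lambda_1^{2g-1}=\frac{N_g}{2(2g-1)!}.
\]
The Cornalba--Harris relation \cite{CH} expresses $\lambda_1$ on $\Mb_{0,2g+2}$ as a combination of boundary divisors. A divisor with $2i+1$ and $2j+1$ markings on its two sides has coefficient $ij/(4g+2)$. The divisors with an even number of markings on each side do not contribute to $\int\lambda_1e^{\lambda_1}$ when $g\geq2$. Indeed, one of their factors has at least four branch points and an unbranched node, so $\lambda_1$ on that factor is pulled back from a space of smaller dimension. Hence, for $g\geq2$,
\[
(2g-1)N_g=\frac12\sum_{\substack{i+j=g\\ i,j\geq1}}\binom{2g+2}{2i+1}\frac{ij}{4g+2}\,N_iN_j .
\]
Since $2g+2=(2i+1)+(2j+1)$, this is equivalent to
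\[
(2g-1)\,b_g=\frac g2\sum_{i+j=g}\frac{b_ib_j}{2j+1},\qquad b_1=\frac14 .
\]
Comparing coefficients shows that $b(\zeta)=\sum b_g\zeta^{2g-1}$ satisfies
\begin{equation}\label{eq:ode}
\Big(\zeta-\frac14\int_0^\zeta\eta\,b(\eta)\,d\eta\Big)\,b'=\frac\zeta4\,(1+b^2).
\end{equation}
This equation has a unique power series solution with $b(0)=0$.

Now put $w=r^2$ and $\varphi=\pi/2-\chi$. Then $(w\varphi_w)_w=\frac14\cos\varphi$. Let $\zeta=4w\varphi_w=-2r\chi'$, so that $d\zeta/dw=\cos\varphi$, and regard $\tan\varphi=\cot\chi$ as a series in $\zeta$. We have
\[
\frac d{d\zeta}(w\cos\varphi)=1-\frac\zeta4\tan\varphi,\qquad
w\cos\varphi\,\frac d{d\zeta}\tan\varphi=\frac\zeta4\,(1+\tan^2\varphi).
\]
Thus $\tan\varphi$ solves \eqref{eq:ode}, and so it equals $b(\zeta)$.
\end{proof}

For $g=1,2,3$ the integrals are $1/24$, $1/480$ and $1/1260$. The last two agree with the classical values $\int_{\Mb_2}\lambda_1^3=1/2880$ and $\int_{\Mb_3}\lambda_1^6=1/90720$. To see this, note that a curve has $2g+2$ Weierstrass points, and that in genus three the hyperelliptic divisor is $9\lambda_1$ plus boundary terms on which $\lambda_1^5$ vanishes.

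\section{Concluding Remarks}

The construction of $\J_s(y)$ in the proof of Proposition \ref{prop:main} used only that $\alpha\equiv x$ and $\beta\equiv1$ modulo the formal variables. Allowing arbitrary such series evaluates, by the same formula, the integrals with $\psi$ classes at any number of Weierstrass points and conjugate pairs. For cyclic covers of degree $N$ one expects a similar formula with $N$ endpoints in place of $u$ and $v$, but we have not carried this out.

Two questions remain open here. The coefficients $c_k$ now have a meaning as weighted counts of set partitions, which may help with Afandi's log-concavity conjecture. Also, our method bypasses the chain level intersections of $\Hb$ with the higher Witten cycles, which Bene \cite{Be} proposed to study. It would be interesting to recover \eqref{eq:kappa} from them.

\begin{thebibliography}{99}
\small
\bibitem{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
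\bibitem{Af1} A. Afandi, \emph{Linear hyperelliptic Hodge integrals}, arXiv:1910.07330.
\bibitem{Af2} A. Afandi, \emph{Polynomiality of $\mathbb Z_2$ Hurwitz--Hodge integrals}, arXiv:2010.07521.
\bibitem{Be} A. J. Bene, \emph{Combinatorial classes, hyperelliptic loci, and Hodge integrals}, arXiv:math/0610603.
\bibitem{BR} J. Bertin and M. Romagny, \emph{Champs de Hurwitz}, arXiv:math/0701680.
\bibitem{Ca} R. Cavalieri, \emph{Generating functions for Hurwitz--Hodge integrals}, Adv. Math. 218 (2008).
\bibitem{Ch} A. Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).
\bibitem{CCIT} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Computing genus-zero twisted Gromov--Witten invariants}, Duke Math. J. 147 (2009).
\bibitem{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).
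\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem{FP} C. Faber and R. Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, Michigan Math. J. 48 (2000).
\bibitem{Fu} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).
\bibitem{GGL} M. Gillespie, S. T. Griffin and J. Levinson, \emph{Degenerations and multiplicity-free formulas for products of $\psi$ and $\omega$ classes on $\overline M_{0,n}$}, arXiv:2201.07416.
\bibitem{JPT} P. Johnson, R. Pandharipande and H.-H. Tseng, \emph{Abelian Hurwitz--Hodge integrals}, Michigan Math. J. 60 (2011).
\bibitem{KMZ} R. Kaufmann, Yu. Manin and D. Zagier, \emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996).
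\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem{LMN} Y. Len, S. Molcho and N. Nabijou, \emph{Hodge integrals on admissible covers and tautological projections of Prym classes}, arXiv:2609.17703.
\bibitem{Le} D. Lewa\'nski, \emph{On some hyperelliptic Hurwitz--Hodge integrals}, Math. Proc. Cambridge Philos. Soc. 175 (2023).
\bibitem{Mu} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983.
\bibitem{Ts} H.-H. Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).
\bibitem{Wi} J. Wise, \emph{A hyperelliptic Hodge integral}, Port. Math. 73 (2016).
\bibitem{Zo} P. Zograf, \emph{The Weil--Petersson volume of the moduli space of punctured spheres}, Contemp. Math. 150 (1993).
\end{thebibliography}

\end{document}
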